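\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\g}{\mathfrak g}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ip}[1]{\langle #1\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title{Bundle 2-Gerbes and $E_8$ Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bundle 2-gerbes with connection and curvings are classified by Deligne
cohomology. We show that on a manifold of dimension at most 16 each of them,
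with its connection and curvings, is equivalent to the Chern-Simons bundle
2-gerbe of an $E_8$ connection. This is sharp, and no other group does better:
there is a bundle 2-gerbe on a closed 17-manifold which comes from no Lie
group at any level. In every dimension $n$, the connections on a fixed
$G$-bundle realise all the Deligne classes allowed by its topology once
$\dim G$ is large. For definite levels and closed manifolds the threshold is
$n^2/6+O(n)$.
\end{abstract}

\section{Introduction}

The Deligne cohomology group $H^1(M,\D^1)$ classifies $U(1)$-bundles with
connection, and $H^2(M,\D^2)$ classifies Murray's bundle gerbes \cite{mur} with
connection and curving. The objects belonging to the next degree are the bundle
2-gerbes of Carey, Murray and Wang \cite{cmw} and Stevenson \cite{ste}. Johnson
\cite[Proposition 4.2]{joh} proved that their $D$-stable isomorphism classes
form the group $H^3(M,\D^3)$. The bundle 2-gerbe which he attaches to a given
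class is assembled from a cocycle on an open cover.

A more geometric example appears in \cite[\S8.2]{joh}, namely the Chern-Simons
bundle 2-gerbe of a principal bundle with connection. It was developed by Carey,
Johnson, Murray, Stevenson and Wang \cite{cjmsw}, and Roberts and Vozzo \cite{rv}
have given a rigid model for it. These constructions pass from a connection to a
bundle 2-gerbe. Our aim is to strengthen the classification by going in the
other direction, representing an arbitrary bundle 2-gerbe by an ordinary
connection.

Two kinds of partial result are known. The first is topological. By a theorem of
Bott and Samelson \cite{bs}, in low dimensions every class in $H^4(M,\Z)$ comes
from an $E_8$-bundle. Diaconescu, Freed and Moore \cite{dfm} use this to describe
a Deligne class by an $E_8$ connection together with an auxiliary 3-form. It has
been thought unreasonable to expect the connection alone to account for every
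3-form (see Donagi and Wijnholt \cite{dw}). The second kind concerns forms. Using
methods of Gromov \cite{gro}, Datta (\cite{dat1}, \cite{dat2}) showed that on a
closed $n$-manifold every 3-form is, modulo exact forms, a sum of $n(n+1)/2$
terms $a\wedge da$. She deduced that Pontryagin forms can be prescribed for
orthogonal and symplectic groups whose rank is at least of order $n^2$, and whose
dimension is therefore at least of order $n^4$. Simons and Sullivan \cite{ss}
realise arbitrary Chern-Simons forms on unitary bundles of unrestricted rank.

We shall prove the following, where $n=\dim M$.
\begin{enumerate}
\item If $n\le16$, or if $n=17$ and $M$ is orientable, every bundle 2-gerbe with
curvings is $D$-stably isomorphic to the Chern-Simons bundle 2-gerbe of an $E_8$
connection. For $n\le15$ the $D$-stable isomorphism classes correspond
bijectively to $E_8$ connections modulo exact Chern-Simons forms (Proposition
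\ref{main}).
\item These ranges cannot be extended. For each $n\ge17$ there is a closed
$n$-manifold, orientable if $n\ge18$, carrying a bundle 2-gerbe which is not
Chern-Simons for any Lie group and any level (Proposition \ref{sharp}).
\item Let $n$ be arbitrary, let $G$ be compact with a definite level, and let $P$
be any $G$-bundle. The connections on $P$ realise every Deligne class with the
characteristic class of $P$ if $\dim G\ge n(n+1)/2$, or if $M$ is closed and
$\dim G\ge n(n+27)/6$. They never do so if $\dim G<(n-2)(n-3)/6$ (Propositions
\ref{free}, \ref{lower} and \ref{upper}).
\end{enumerate}
The third statement determines the leading term $n^2/6$ of the threshold. We have
not determined the linear term.

Section 2 recalls the Deligne class of a connection. Section 3 contains the
constructions of connections, and Section 4 applies them to $E_8$. The
17-dimensional example is built in Section 5, and Section 6 gives an application
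to $C$-fields.

Manifolds are smooth, second countable and without boundary, and we assume
$n\ge3$ since otherwise $H^3(M,\D^3)=0$. We normalise curvatures to have integer
periods. As in \cite{joh}, the phrase ``with curvings'' includes the connection.

\section{Bundle 2-Gerbes and Deligne Cohomology}

We recall here the facts which turn our problem into one about 3-forms. There is
an exact sequence
\begin{equation}\label{seq}
0\rightarrow\Omega^3(M)/\Omega^3_0(M)\rightarrow H^3(M,\D^3)
\stackrel{c}{\rightarrow}H^4(M,\Z)\rightarrow0,
\end{equation}
where $\Omega^3_0(M)$ consists of the closed forms with integer periods. We write
$[\eta]$ for the Deligne class of a 3-form $\eta$.

\begin{proposition}[\cite{joh}]\label{johnson}
The Deligne class identifies the group of $D$-stable isomorphism classes of
bundle 2-gerbes with curvings on $M$ with $H^3(M,\D^3)$.
\end{proposition}

Let $G$ be a compact Lie group. A \emph{level} is a class
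$\lambda\in H^4(BG,\Z)$. It determines an invariant symmetric form $\ip{\ ,\ }$
on $\g$, and we call $\lambda$ \emph{definite} if this form is. To a $G$-bundle
$P\rightarrow M$ with connection $A$, Cheeger and Simons \cite{cs} attach a
natural class $\hat\lambda(A)\in H^3(M,\D^3)$ with curvature
$\ip{F_A\wedge F_A}$ and characteristic class $\lambda(P)$. For $G$ semisimple it
is the Deligne class of the Chern-Simons bundle 2-gerbe \cite{cjmsw}. In view of
Proposition \ref{johnson} we call a bundle 2-gerbe with curvings
\emph{Chern-Simons} if its Deligne class is of the form $\hat\lambda(A)$.

If $a$ is a 1-form with values in $\ad P$ then
\begin{equation}\label{var}
\hat\lambda(A+a)-\hat\lambda(A)=[\CS(A,A+a)],
\end{equation}
where
\begin{equation}\label{csform}
\CS(A,A+a)=2\ip{a\wedge F_A}+\ip{a\wedge d_Aa}
+\tfrac13\ip{a\wedge[a\wedge a]}.
\end{equation}
Expanding \eqref{csform} gives
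\begin{equation}\label{add}
\CS(A,A+a+b)=\CS(A,A+a)+\CS(A+a,A+a+b)-d\ip{a\wedge b}.
\end{equation}

\begin{definition}
The bundle $P$ is \emph{full} if every $x\in H^3(M,\D^3)$ with $c(x)=\lambda(P)$
equals $\hat\lambda(A)$ for some connection $A$ on $P$.
\end{definition}

By \eqref{seq} and \eqref{var}, $P$ is full if for one connection $A_0$ every
3-form is equal to some $\CS(A_0,A)$ modulo exact forms. This is what we shall
prove in both of our constructions.

\section{Connections with Prescribed Deligne Class}

In this section $G$ is compact of dimension $N$, $P$ is any $G$-bundle over $M$
and $\lambda$ is definite. Replacing $\lambda$ by $-\lambda$ if necessary, we take
$\ip{\ ,\ }$ to be positive.

\subsection{Free Connections}

If a connection is changed in only one coordinate direction then the nonlinear
terms in \eqref{csform} vanish. Our first construction consists of a sequence of
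such changes.

\begin{definition}
A connection $A$ is \emph{free} if $F_A:\Lambda^2T_xM\rightarrow\ad P_x$ is
injective for all $x$.
\end{definition}

Recall that the non-injective linear maps $\R^p\rightarrow\R^q$ form a finite
union of submanifolds of codimension at least $q-p+1$. The curvature at a point
is a submersive function of the 1-jet of the connection. So by Thom's jet
transversality theorem free connections exist when $N\ge\binom n2+n=n(n+1)/2$.

\begin{lemma}\label{step}
Suppose $N\ge n(n+1)/2$ and $A$ is free. Let $U$ be a chart with coordinates
$x_1,\dots,x_n$ and let $\zeta$ be a 2-form with compact support in $U$. Then
there is a section $\phi$ of $\ad P$, with compact support in $U$, such that
$A'=A+\phi\,dx_1$ is free and $\CS(A,A')=dx_1\wedge\zeta$.
\end{lemma}

\begin{proof}
Write $F=F_A$. For any $\phi$ we have
\[
\CS(A,A')=2\,dx_1\wedge\ip{\phi,F},\qquad F_{A'}=F+d_A\phi\wedge dx_1 .
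\]
The components $F_{jk}$ with $2\le j<k$ are a frame for a subbundle $W$ of
$\ad P|_U$. Hence there is a unique section $\phi_0$ of $W$ with
$2\ip{\phi_0,F_{jk}}=\zeta_{jk}$ for $2\le j<k$, and its support lies in that of
$\zeta$. For every section $\psi$ of $W^\perp$ the choice $\phi=\phi_0+\psi$ gives
the required Chern-Simons form.

Let $\Pi$ be the orthogonal projection onto $W^\perp$. The components $F_{jk}$ with
$j,k\ge2$ do not change, so $A'$ is free exactly where the $n-1$ vectors
\[
\Pi(F_{j1}+\nabla_j\phi_0+\nabla_j\psi),\qquad j=2,\dots,n,
\]
are independent. These depend submersively on the 1-jet of $\psi$, and $W^\perp$
has rank $N-\binom{n-1}2\ge2n-1$. Dependence is therefore a condition of
codimension at least $n+1$, and a dense set of sections $\psi$ avoids it
everywhere on $U$.

Choose a function $\chi$ with compact support in $U$ which equals 1 on an open set
$U'$ containing the support of $\zeta$. Take $\psi$ from the dense set and put
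$\phi=\phi_0+\chi\psi$. Then $A'$ is free on $U'$, and equals $A$ outside
$\operatorname{supp}\chi$. Near the compact set
$\operatorname{supp}\chi\setminus U'$ we have $\phi_0=0$, so $A'$ is free there too
if $\psi$ is small enough in $C^1$ on this set.
\end{proof}

\begin{proposition}\label{free}
If $\dim G\ge n(n+1)/2$ then $P$ is full.
\end{proposition}

\begin{proof}
Let $A_0$ be free and let $\eta$ be a 3-form. By a partition of unity
$\eta=\sum_{i\ge1}\eta_i$, where each $\eta_i$ has the form in Lemma \ref{step} in a
chart $U_i$, and the family $(U_i)$ is locally finite. The lemma gives free
connections $A_i$ such that $A_i-A_{i-1}$ is supported in $U_i$ and
$\CS(A_{i-1},A_i)=\eta_i$. Near each point the sequence is eventually constant, so
it has a smooth limit $A$. By \eqref{add},
\[
\CS(A_0,A)=\eta-d\sum_i\ip{(A_{i-1}-A_0)\wedge(A_i-A_{i-1})},
\]
and the sum is locally finite.
\end{proof}

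\subsection{The Size of the Gauge Group}

Proposition \ref{free} is all that we need for $E_8$. We now find how small $G$ can
be in general, beginning with a lower bound.

\begin{proposition}\label{lower}
If $P$ is full then $\dim G\ge(n-2)(n-3)/6$.
\end{proposition}

\begin{proof}
Work near the origin of a chart. The curvature of $\hat\lambda(A_0)+[\eta]$ is
$\ip{F_{A_0}\wedge F_{A_0}}+d\eta$. Taking $\eta$ free of $dx_n$ and integrating in
$x_n$, we can give arbitrary $k$-jets to the $\binom{n-1}3$ components of this form
which contain $dx_n$. On the other hand every connection has a local gauge in
which its $dx_n$ component vanishes. The $k$-jet of $\ip{F_A\wedge F_A}$ is then a
polynomial function of the $(k+1)$-jets of $(n-1)N$ functions. Fullness therefore
implies
\[
(n-1)N\binom{n+k+1}{n}\ge\binom{n-1}3\binom{n+k}{n}
\]
for all $k$. Let $k\rightarrow\infty$.
\end{proof}

To approach this bound we need a weaker condition than freeness. Say that elements
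$\omega_i\in\Lambda^2V$ are \emph{regular} if $\sum_i\omega_i\wedge V=\Lambda^3V$.
This condition, and the use of decomposable forms to satisfy it, come from Datta
\cite{dat2}, who arranges that the $\omega_i$ span $\Lambda^2V$. The next lemma shows
that about a third as many suffice. It is closely related to the work of Abo,
Ottaviani and Peterson \cite{aop} on secant varieties of Grassmannians.

\begin{lemma}\label{alg}
Let $\dim V=n\ge1$ and $m=m(n)=\lfloor n(n+3)/6\rfloor$.
\begin{enumerate}
\item There is a regular family of $m$ decomposable elements of $\Lambda^2V$.
\item The tuples $(u_i,v_i)\in(V^2)^{m+n}$ for which the $u_i\wedge v_i$ are not
regular form an algebraic set of codimension at least $n+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Regularity means that a 3-form $\tau$ on $V$ with
$\tau(\omega_i\wedge\cdot)=0$ for all $i$ must vanish. There is nothing to prove for
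$n\le2$, and we pass from $n-2$ to $n$. Let $r$ be the integer with $r\equiv n$ mod 2
and $(n-4)/3<r\le(n+2)/3$. Then $k=n-2-r$ is even and $k,r\ge0$. Choose a basis
$e,f,p_1,\dots,p_k,q_1,\dots,q_r$ of $V$, and let $V'$ be the span of the $p_j$ and
$q_l$. Consider two conditions on $m(n-2)$ decomposable elements $\omega_i$ of
$\Lambda^2V'$:
\begin{itemize}
\item[(a)] they are regular in $V'$;
\item[(b)] if $S,T$ are 2-forms on $V'$ with $(S+jT)(p_j,\cdot)=0$ for all $j$ and
$S(\omega_i)=T(\omega_i)=0$ for all $i$, then $S=T=0$.
\end{itemize}
Both are Zariski open conditions on the factors of the $\omega_i$, and (a) can be
satisfied by induction. To satisfy (b) use the elements $q_l\wedge q_{l'}$ and
$(p_{2i-1}+p_{2i})\wedge q_l$. Their number is $r(n-3)/2\le(n-2)(n+1)/6$, so it is at
most $m(n-2)$. On $(p_j,p_{j'})$ both $S+jT$ and $S+j'T$ vanish, hence so do $S$ and
$T$. They also vanish on $(q_l,q_{l'})$. The value of $(S,T)$ on $(p_j,q_l)$ is a
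multiple of $(-j,1)$, and the values for $j=2i-1$ and $j=2i$ sum to zero, so both are
zero. This gives (b), and so (a) and (b) can be satisfied together.

To such a family add $e\wedge f$ and the $k$ elements $(e+jf)\wedge p_j$. Suppose
$\tau$ is annihilated by the enlarged family. Then $\tau(e,f,\cdot)=0$, $\tau$
vanishes on $V'$ by (a), and $\tau(e,\cdot,\cdot)$ and $\tau(f,\cdot,\cdot)$ vanish on
$V'$ by (b). Thus $\tau=0$. The size of the family is
\[
m(n-2)+n-1-r\le\frac{(n-2)(n+1)}6+\frac{2n+1}3=\frac{n(n+3)}6 .
\]

(2) By (1) there is a nonzero polynomial $\Theta$ on $(V^2)^m$ whose non-vanishing
implies regularity. Read the $m+n$ entries of a tuple in order. Substitute an entry
into the first unused argument of $\Theta$ if this leaves a nonzero polynomial, and
reject it otherwise. If the tuple is not regular then fewer than $m$ entries are
substituted, so at least $n+1$ are rejected. A rejected entry lies in a proper
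algebraic subset of $V^2$ determined by the earlier entries. Each of the finitely
many patterns of rejections thus defines a semialgebraic set of codimension at
least $n+1$.
\end{proof}

From now until the end of this section $M$ is closed. Fix an immersion
$h:M\rightarrow\R^{2n}$, and put $\mathbb T=\R^{2n}/2\pi\Z^{2n}$ and $L=m+3n$.

\begin{lemma}\label{waves}
There are linear forms $u_i,v_i$ on $\R^{2n}$ with integer coefficients and real
numbers $\theta_i$, for $1\le i\le L$, such that for every
$(x,y)\in M\times\mathbb T$ the forms
\[
\sin(u_i(y)+\theta_i)\,h^*(du_i\wedge dv_i)\in\Lambda^2T_x^*M
\]
are regular.
\end{lemma}

\begin{proof}
Restriction of linear forms to $T_xM$ is surjective. So by Lemma \ref{alg} the
triples $(x,u,v)$ for which some $m+n$ of the forms $h^*(du_i\wedge dv_i)$ are not
regular at $x$ have codimension greater than $n$. Their projection to the space of
$(u,v)$ has measure zero, and is closed because $M$ is compact. Choose a rational
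point outside it and clear denominators.

If $I$ is a set of $2n+1$ indices and the sines with $i\in I$ have a common zero,
then $(\theta_i)_{i\in I}$ lies in a fixed countable union of affine subspaces of
dimension at most $2n$. Hence for almost every $\theta$ at least $L-2n=m+n$ of the
sines are nonzero at each $y$.
\end{proof}

\begin{proposition}\label{upper}
If $M$ is closed and $\dim G\ge n(n+27)/6$ then $P$ is full.
\end{proposition}

\begin{proof}
Fix a metric on $M$, a 3-form $\eta$ and a connection $A_0$, with curvature $F_0$ and
covariant exterior derivative $d_0$. We shall add to $A_0$ a rapidly oscillating form
$a$ and then a small correction $b$.

For a large parameter $\mu$ we use the scaled H\"older norms
\[
\|t\|_0=\sup|t|+\mu^{-1/2}[t]_{1/2},\qquad
\|t\|_{k+1}=\|t\|_0+\mu^{-1}\|\nabla t\|_k,
\]
where the seminorm $[t]_{1/2}$ is defined by embedding each bundle in a trivial one.
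Below, $C$ denotes constants independent of $\mu$. Products satisfy
$\|tt'\|_k\le C\|t\|_k\|t'\|_k$. If $t$ is smooth on $M\times\mathbb T$ then each norm
of $x\mapsto t(x,\mu h(x))$ is bounded independently of $\mu$.

Since $\ad P$ has rank $N\ge L+n$, it has $L$ orthonormal sections $\xi_i$. Regard
$u_i$ and $v_i$ as functions on $M$ by means of $h$, and put
\[
a=-\sum_i\cos(\mu u_i+\theta_i)\,dv_i\,\xi_i,\qquad
\Phi=\sum_i\sin(\mu u_i+\theta_i)\,du_i\wedge dv_i\,\xi_i .
\]
Then $d_0a=\mu\Phi+E$ with $\|a\|_1,\|E\|_1\le C$, and orthonormality gives
$\ip{a\wedge\Phi}=0$. By Lemma \ref{waves} the map $b\mapsto2\ip{b\wedge\Phi}$ is the
pullback of a surjection of vector bundles over $M\times\mathbb T$. So it has a
pointwise right inverse $S$ with $\|S\|_1\le C$. For smooth $b$, equation
\eqref{csform} becomes
\begin{equation}\label{expand}
\CS(A_0,A_0+a+b)=2\mu\ip{b\wedge\Phi}+\ip{b\wedge d_0b}+R(b)-d\ip{a\wedge b},
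\end{equation}
where
\[
R(b)=2\ip{(a+b)\wedge F_0}+\ip{(a+2b)\wedge E}
+\tfrac13\ip{(a+b)\wedge[(a+b)\wedge(a+b)]}.
\]
On the ball $\|b\|_1\le1$ the map $R$ is bounded and Lipschitz for $\|\ \|_1$,
uniformly in $\mu$.

The term $\ip{b\wedge d_0b}$ loses a derivative. We recover it by adapting the device
which G\"unther \cite{gun} introduced for isometric embeddings. Let
$J=(1+\mu^{-2}\Delta)^{-1}$, where $\Delta$ is the Hodge Laplacian. For large $\mu$ the
Weitzenb\"ock formula and the maximum principle give $\sup|Jq|\le2\sup|q|$. The
interior Schauder estimates on balls of radius $1/\mu$, rescaled to unit size, then
give $\|Jq\|_2\le C\|q\|_0$. Define
\[
Q(b)=J\ip{b\wedge d_0b}
+\mu^{-2}d^*J\big(\ip{d_0b\wedge d_0b}-\ip{b\wedge[F_0\wedge b]}\big).
\]
Since $\|d_0b\|_0\le C\mu\|b\|_1$ and $\|d^*w\|_1\le C\mu\|w\|_2$, this is the quadratic
map of a bilinear map of norm at most $C\mu$ for $\|\ \|_1$. If $b$ is smooth and
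$q=\ip{b\wedge d_0b}$ then the expression in parentheses is $dq$, and so
\begin{equation}\label{gunther}
Q(b)=Jq+\mu^{-2}d^*dJq=q-\mu^{-2}dd^*Jq .
\end{equation}

Now consider the map
\[
T(b)=\mu^{-1}S\big(\eta-R(b)-Q(b)\big)
\]
on the ball $\|b\|_1\le\epsilon\le1$ in $C^{1,1/2}$. It is bounded by
$C(\mu^{-1}+\epsilon^2)$ and has Lipschitz constant at most $C(\mu^{-1}+\epsilon)$.
Choose $\epsilon$ and then $\mu$ so that these are at most $\epsilon/2$ and $1/2$. Then
$T$ has a fixed point $b$ with $\|b\|_1\le\epsilon/2$.

It remains to see that $b$ is smooth. Keep $\mu$ fixed. Take finitely many vector
fields $X_j$ spanning $TM$, and let $\psi_s$ be the time one flow of $\sum s_jX_j$,
lifted to $P$ by parallel transport. The map $T_s=\psi_s^*\,T\,(\psi_s^*)^{-1}$ is
constructed in the same way as $T$ from the pullbacks of the smooth data, including
the metric. It is therefore a polynomial map of $C^{1,1/2}$ whose coefficients depend
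smoothly on $s$ in operator norm. For small $s$ it is a contraction of the
$\epsilon$-ball, and $\psi_s^*b$ lies in the interior of that ball and is its fixed
point. By the implicit function theorem $\psi_s^*b$ is a smooth function of $s$.
Evaluating at a point $x$, and using the fact that $s\mapsto\psi_s(x)$ is a submersion
at $0$, we find that $b$ is smooth near $x$.

The equation $b=T(b)$ gives $2\mu\ip{b\wedge\Phi}+Q(b)+R(b)=\eta$. By \eqref{expand} and
\eqref{gunther}, $\CS(A_0,A_0+a+b)-\eta$ is exact.
\end{proof}

\section{The $E_8$ Realisation of Deligne Cohomology}

We now take $G=E_8$ and let $\lambda$ be a generator of $H^4(BE_8,\Z)=\Z$. Put
$K=K(\Z,4)$. Bott and Samelson \cite{bs} showed that $\pi_3(E_8)=\pi_{15}(E_8)=\Z$ and
that the other homotopy groups below degree 15 vanish. So the homotopy fibre of
$\lambda:BE_8\rightarrow K$ is 15-connected and has $\pi_{16}=\Z$. The first obstruction
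to lifting a map into $K$ is the pullback of a class
\[
\kappa\in H^{17}(K,\Z),
\]
the transgression of the fundamental class of this fibre. It is a torsion class, since
$K$ has no rational cohomology in odd degrees.

The following definition is modelled on the structured vector bundles of \cite{ss}.

\begin{definition}
Two bundles with connection $(P,A)$ and $(P',A')$ are \emph{Chern-Simons equivalent} if
there is an isomorphism $g:P\rightarrow P'$ over $M$ such that $\CS(A,g^*A')$ is exact.
\end{definition}

\begin{proposition}\label{main}
Let $M$ be a manifold of dimension $n$.
\begin{enumerate}
\item Suppose $n\le16$, or $n=17$ and $M$ is orientable. Then every bundle 2-gerbe with
curvings on $M$ is $D$-stably isomorphic to the Chern-Simons bundle 2-gerbe of an
$E_8$-bundle with connection.
\item If $n\le15$, this gives a bijection between $D$-stable isomorphism classes of
bundle 2-gerbes with curvings and Chern-Simons equivalence classes of $E_8$-bundles with
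connection.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $x$ be the Deligne class. The only obstruction to lifting $c(x):M\rightarrow K$
to $BE_8$ is the pullback of $\kappa$. It vanishes because $H^{17}(M,\Z)$ is torsion free.
So $c(x)=\lambda(P)$ for some $P$. As $\dim E_8=248\ge17\cdot18/2$, Proposition
\ref{free} gives a connection with $\hat\lambda(A)=x$. Now apply Proposition
\ref{johnson}.

(2) Equivalent connections have the same Deligne class by \eqref{var}. Conversely suppose
$\hat\lambda(A)=\hat\lambda(A')$. There is no obstruction to lifting a homotopy over
$M\times[0,1]$, so we may assume $P=P'$. By \eqref{seq}, $\CS(A,A')$ is closed and
represents the real image of some $\beta\in H^3(M,\Z)$.

Since $\dim(M\times S^1)\le16$, the bundle $P$ over $M\times\{1\}$ extends to an
$E_8$-bundle over $M\times S^1$ whose class has integral $\beta$ over the circle. This
bundle is the mapping torus of an automorphism $g$ of $P$. Integrating its Chern-Weil form
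over the circle shows that $\CS(A',g^*A')$ represents $\pm\beta$. Replacing $g$ by its
inverse if necessary we get $-\beta$, and then $\CS(A,g^*A')$ is exact by \eqref{add}.
\end{proof}

Part (2) fails for $S^{16}$. It has infinitely many non-isomorphic $E_8$-bundles, and by
Proposition \ref{free} each carries a connection with zero Deligne class.

\section{A Bundle 2-Gerbe which is not Chern-Simons}

In this section we show that part (1) of Proposition \ref{main} is sharp even when the
group and the level may be chosen freely. An obstruction for $E_8$ alone is not enough,
because of product groups and of groups which are disconnected or not simply connected. We
shall use the standard fact that the homomorphisms
\[
G_2\subset F_4\subset E_6\subset E_7\subset E_8,\qquad \Spin(16)\rightarrow E_8,
\]
and the inclusion of the $SU(2)$ factor of $(E_7\times SU(2))/\Z_2\subset E_8$, are
isomorphisms on $\pi_3$.

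\subsection{The Obstruction Modulo 2}

By Serre's calculation \cite{ser}, $H^*(K,\Z_2)$ is a polynomial algebra. Its generators of
degree at most 17 are the fundamental class $y_4$ and
\[
y_6=\Sq^2y_4,\quad y_7=\Sq^1y_6,\quad y_{10}=\Sq^4y_6,\quad
y_{11}=\Sq^1y_{10},\quad y_{13}=\Sq^6y_7 .
\]
For a spin vector bundle the class $p_1/2$ reduces to $w_4$, and Wu's formula gives
$w_5=w_9=0$. It also shows that under $y_4\mapsto w_4$ we have
\begin{equation}\label{wu1}
\begin{gathered}
y_6\mapsto w_6,\qquad y_7\mapsto w_7,\qquad y_{10}\mapsto w_{10}+w_4w_6,\\
y_{11}\mapsto w_{11}+w_4w_7,\qquad y_{13}\mapsto w_{13}+w_6w_7,
\end{gathered}
\end{equation}
and that
\begin{equation}\label{wu2}
\Sq^2w_8=w_{10},\qquad 0=\Sq^8w_9=w_{17}+w_4w_{13}+w_6w_{11}+w_7w_{10}.
\end{equation}
The next lemma corresponds to the known fact that the degree 15 generator of
$H^*(E_8,\Z_2)$ is not primitive. We give a direct proof.

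\begin{lemma}\label{kappa}
The reduction of $\kappa$ modulo 2 is
\[
\bar\kappa=y_4y_{13}+y_6y_{11}+y_7y_{10}+y_4y_6y_7 .
\]
\end{lemma}

\begin{proof}
Consider the map of fibrations
\[
\begin{array}{ccc}
B\Spin(16)&\rightarrow&BE_8\\
\downarrow&&\downarrow\\
B\Spin(17)&\rightarrow&K
\end{array}
\]
whose lower arrow is $\pm p_1/2$. The fibre on the left is $S^{16}$, and its map to $BE_8$
classifies a bundle with adjoint bundle $\Lambda^2TS^{16}\oplus S^+$, where $S^\pm$ are the
half spinor bundles. The bundles $\Lambda^2TS^{16}$ and $S^+\oplus S^-$ are stably trivial,
and the top Chern character of $S^+-S^-$ is $\pm\chi(S^{16})=\pm2$. So the top Chern
character of the complexified adjoint bundle is $\pm1$. This number defines a homomorphism
$\pi_{16}(BE_8)\rightarrow\Z$, hence our map generates $\pi_{16}(BE_8)$.

The map of fibres is thus an isomorphism on $\pi_{16}$. By naturality of transgression,
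$\kappa$ pulls back to the Euler class up to sign, and $\bar\kappa$ pulls back to $w_{17}$.
In degrees up to 17, $H^*(B\Spin(17),\Z_2)$ is polynomial on the $w_i$ with $4\le i\le16$ and
$i\ne5,9$ \cite{qui}. The four monomials in the statement are a basis of $H^{17}(K,\Z_2)$. By
\eqref{wu1} their images are independent, and by \eqref{wu2} the sum of their images is
$w_{17}$.
\end{proof}

\subsection{Construction of the Manifold}

Let $X$ be the 10-skeleton of a CW model of $K$ with finitely many cells in each dimension. It
is 3-connected. For $\alpha\in H^4(M,\Z)$ and $y\in H^*(K,\Z_2)$ we write $y(\alpha)$ for the
pullback of $y$ to $M$.

\begin{lemma}\label{manifold}
There is a closed connected 17-manifold $M$, with stable normal map $\nu:M\rightarrow BO$, and a
class $\alpha\in H^4(M,\Z)$ such that:
\begin{enumerate}
\item $\bar\kappa(\alpha)\ne0$, while $y(\alpha)\,\nu^*w=0$ in $H^{17}(M,\Z_2)$ whenever
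$w\in H^*(BO,\Z_2)$ has positive degree and $y$ has the complementary degree;
\item there is a map $j:X\rightarrow M$ such that $\alpha\circ j$ is homotopic to the inclusion
$X\subset K$ and $\nu\circ j$ is null homotopic;
\item $(\alpha,\nu):M\rightarrow K\times BO$ is an isomorphism on $\pi_i$ for $i\le4$ and is onto
on $\pi_5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in H_{17}(K,\Z_2)$ be the functional which takes the coefficient of $y_4y_6y_7$, so that
$z(\bar\kappa)=1$. We claim that $z$ vanishes on the image of every $\Sq^i$ with $i>0$. It is
enough to take $i$ a power of 2. There are no classes in degrees 1 and 9, and the monomials of
degrees 13, 15 and 16 are
\[
y_{13},\quad y_6y_7,\quad y_4^2y_7,\quad y_4y_{11},\quad y_4^4,\quad y_4y_6^2,\quad y_6y_{10}.
\]
The primitive classes are spanned by the $2^k$-th powers of the generators, and are preserved by
Steenrod squares. Each monomial listed is a product of at most two primitive classes. By the
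Cartan formula its squares are sums of such products, and so cannot involve $y_4y_6y_7$. This
proves the claim.

By Thom's theorem \cite{tho} the spectrum $K_+\wedge MO$ is a wedge of mod 2 Eilenberg-MacLane
spectra. Its Hurewicz image therefore consists of all homology classes which vanish on the images
of the $\Sq^i$, $i>0$. The image of $z$ under the unit of $MO$ is such a class. So it is
represented by a closed 17-manifold with a map to $K$, and the characteristic numbers of this map
are those required in (1). Note that (1), read as a statement about characteristic numbers,
depends only on the unoriented bordism class.

Next we use Wall's embedding theorem \cite{wal}: a finite $c$-connected complex of dimension $k$
is homotopy equivalent to a compact codimension zero submanifold of $\R^d$ if $d\ge k+3$ and
$d\ge2k-c$. This gives $Y\subset\R^{17}$ with $Y\simeq X$. The closed manifold
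$\partial(Y\times[0,1])$, mapped to $K$ through $X$, is null bordant. We add it as a new
component, and the map $X\rightarrow Y\times\{0\}$ satisfies (2).

Finally, surgery below the middle dimension (see \cite{kre}) achieves (3) without changing the
bordism class. It requires finitely many surgeries on spheres of dimension at most 4. Since
$4+10<17$ these can be kept disjoint from $j(X)$ by general position, and so (2) is preserved.
\end{proof}

Let $\sigma\in\pi_4(M)$ be the image under $j$ of the generator of $\pi_4(X)$, so that
$\alpha(\sigma)=1$. By (3), $\pi_1(M)=\Z_2$ acts trivially on $\pi_4(M)$. Also, with any local
coefficients, $H^i(K\times BO)\rightarrow H^i(M)$ is bijective for $i\le4$ and injective for $i=5$.
In particular each $a\in H^4(M,\Z)$ has the form
\begin{equation}\label{split}
a=a(\sigma)\,\alpha+\nu^*a',\qquad a'\in H^4(BO,\Z).
\end{equation}

\subsection{Principal Bundles over the Manifold}

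\begin{lemma}\label{simple}
Let $\g$ be a compact simple Lie algebra and let $Q$ be a principal $\Aut(\g)$-bundle over $M$.
Then the class $q$ of $\sigma^*Q$ in $\pi_3(\Aut(\g))=\Z$ is even.
\end{lemma}

\begin{proof}
Suppose that $q$ is odd. We go through the possible types of $\g$.

\emph{Classical types.} Since $X$ is 3-connected, $j^*Q$ lifts to the simply connected group. This
group has a homomorphism to some $\Spin(l)$, with $l$ large, which is an isomorphism on $\pi_3$. We
obtain a spin vector bundle on $X$ with $w_4=y_4$. By \eqref{wu1} and \eqref{wu2},
$\Sq^2w_8=y_{10}+y_4y_6$, which is nonzero on $X$. But $H^8(X,\Z_2)$ is spanned by $y_4^2$, and
$\Sq^2y_4^2=0$.

\emph{Types $G_2$, $F_4$ and $E_8$.} Here $\Aut(\g)$ is the simply connected group, so $Q$ induces an
$E_8$-bundle whose class $a$ is odd on $\sigma$. By \eqref{split}, $a\equiv\alpha+\nu^*a'$ modulo 2.
Part (1) of Lemma \ref{manifold} gives $\bar\kappa(a)=\bar\kappa(\alpha)\ne0$. This is impossible, as
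$\kappa$ vanishes on $BE_8$. In the two remaining cases it is enough to produce such an $E_8$-bundle.

\emph{Type $E_6$.} Let $\theta\in E_8=\Aut(\mathfrak e_8)$ be the Chevalley involution, which acts by
$-1$ on the Cartan subalgebra. It normalises $E_6$ and acts on it by an outer automorphism. So the
subgroup $\Gamma=E_6\rtimes\ip{\theta}$ of $E_8$ maps onto $\Aut(\mathfrak e_6)$ with kernel $\Z_3$. The
obstruction to lifting $Q$ to $\Gamma$ lies in $H^2(M,\Z_3)=H^2(BO,\Z_3)$, with possibly twisted
coefficients. This group injects into $H^2(BSO,\Z_3)=0$. Thus $Q$ lifts, and the lift induces the
required $E_8$-bundle.

\emph{Type $E_7$.} Here $\Aut(\g)=E_7/\Z_2$. Let $w\in H^2(M,\Z_2)$ be the obstruction to lifting $Q$ to
$E_7$. We first show that
\begin{equation}\label{e7}
\Sq^2\Sq^1w+w\,\Sq^1w=0 .
\end{equation}
Let $\Gamma=(E_7\times SU(2))/\Z_2$. The fibration $B\Gamma\rightarrow K(\Z_2,2)$ has 3-connected fibre
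$BE_7\times BSU(2)$. The sum of the two mod 2 generators in degree 4 extends to $B\Gamma$, because it comes
from $BE_8$. They therefore have the same transgression. By naturality, $H^5(K(\Z_2,2),\Z_2)$ has the same
kernel in the cohomology of $B(E_7/\Z_2)$ as in that of $BSO(3)$. Now \eqref{e7} follows from the relation
$\Sq^2w_3=w_2w_3$ in $BSO(3)$.

Write $w=\nu^*(\epsilon w_2+\delta w_1^2)$. The left side of \eqref{e7} is the pullback of a class in
$H^5(BO,\Z_2)$ which equals $\epsilon w_5$ modulo decomposables. Since $\nu^*$ is injective in degree 5 we
get $\epsilon=0$. Hence $w=w_2(V)$, where $V=\ell\oplus\ell\oplus\R$ for a real line bundle $\ell$. The pair
$(Q,V)$ then lifts to a $\Gamma$-bundle. As $\sigma^*V$ is trivial, the class of the induced $E_8$-bundle
takes the value $\pm q$ on $\sigma$.
\end{proof}

\begin{proposition}\label{sharp}
For every $n\ge17$ there is a closed $n$-manifold, orientable if $n\ge18$, with a class in $H^4(\ \cdot\ ,\Z)$
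which is not of the form $\lambda(P)$ for any finite dimensional Lie group $G$, any $\lambda\in H^4(BG,\Z)$ and
any $G$-bundle $P$. Bundle 2-gerbes with curvings having this characteristic class exist, and none of them is
Chern-Simons.
\end{proposition}

\begin{proof}
For $n=17$ take $(M,\alpha)$ as above. Since $\alpha(\sigma)=1$ it suffices to show that $\lambda(P)$ is always
even on $\sigma$. As $\pi_1(M)=\Z_2$, the structure group reduces to a subgroup with at most two components, and
then to a maximal compact subgroup of that. So we may assume that $G$ is compact and that
$\pi_1(M)\rightarrow\pi_0(G)$ is onto.

Let $\g_1,\dots,\g_r$ be the simple ideals of $\g$. Then
\[
\pi_4(BG)=\bigoplus_i\pi_3(\Aut(\g_i))=\Z^r .
\]
If $\sigma^*P$ has class $(q_1,\dots,q_r)$ then $\lambda(P)(\sigma)=\sum k_iq_i$, for integers $k_i$ determined by
$\lambda$. The group $\pi_0(G)$ preserves the homomorphism $\lambda:\pi_4(BG)\rightarrow\Z$. It also fixes
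$(q_1,\dots,q_r)$, because $\pi_1(M)$ fixes $\sigma$. Two ideals which are exchanged by $\pi_0(G)$ therefore
contribute equal terms to the sum. If $\g_i$ is preserved then $P$ induces an $\Aut(\g_i)$-bundle, and $q_i$ is even
by Lemma \ref{simple}. So the sum is even.

For $n=18$ take the unit circle bundle of $\det TM\oplus\R$, which is orientable, and for larger $n$ take its product
with a torus. The projection to $M$ has a section, so the pullback of $\alpha$ cannot be of the form $\lambda(P)$. The
last statement follows from \eqref{seq} and Proposition \ref{johnson}.
\end{proof}

\section{An Application to $C$-Fields}

In the $E_8$ model of \cite{dfm}, a $C$-field on an 11-manifold is a pair $(A,c)$ consisting of an $E_8$ connection and a
3-form. Two pairs on the same bundle are gauge equivalent when $c'-c+\CS(A,A')$ lies in $\Omega^3_0(M)$. By Proposition
\ref{free} there is a connection $A'$ with $\hat\lambda(A')=\hat\lambda(A)+[c]$. By \eqref{var} this says that $(A,c)$ is
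gauge equivalent to $(A',0)$. So the auxiliary 3-form can always be removed by a gauge transformation, and every smooth
$C$-field is represented by an $E_8$ connection alone.

\begin{thebibliography}{99}

\bibitem{aop} H. Abo, G. Ottaviani and C. Peterson. Non-defectivity of Grassmannians of planes.
\emph{J. Algebraic Geom.} 21, 2012.

\bibitem{bs} R. Bott and H. Samelson. Applications of the theory of Morse to symmetric spaces.
\emph{Amer. J. Math.} 80, 1958.

\bibitem{cjmsw} A. L. Carey, S. Johnson, M. K. Murray, D. Stevenson and B.-L. Wang. Bundle gerbes for
Chern-Simons and Wess-Zumino-Witten theories. \emph{Comm. Math. Phys.} 259, 2005. math/0410013.

\bibitem{cmw} A. L. Carey, M. K. Murray and B.-L. Wang. Higher bundle gerbes and cohomology classes in
gauge theories. \emph{J. Geom. Phys.} 21, 1997. hep-th/9511169.

\bibitem{cs} J. Cheeger and J. Simons. Differential characters and geometric invariants. In
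\emph{Lecture Notes in Math.} 1167, Springer, 1985.

\bibitem{dat1} M. Datta. Connections with prescribed first Pontrjagin form.
\emph{Trans. Amer. Math. Soc.} 355, 2003.

\bibitem{dat2} M. Datta. Immersions in a quaternionic Grassmannian inducing a given 4-form.
arXiv:1212.5885.

\bibitem{dfm} E. Diaconescu, D. S. Freed and G. Moore. The M-theory 3-form and $E_8$ gauge theory.
hep-th/0312069.

\bibitem{dw} R. Donagi and M. Wijnholt. The M-theory three-form and singular geometries.
arXiv:2310.05838.

\bibitem{gro} M. Gromov. \emph{Partial Differential Relations}. Springer, 1986.

\bibitem{gun} M. G\"unther. On the perturbation problem associated to isometric embeddings of Riemannian
manifolds. \emph{Ann. Global Anal. Geom.} 7, 1989.

\bibitem{joh} S. Johnson. \emph{Constructions with Bundle Gerbes}. PhD thesis, University of Adelaide,
2002. math/0312175.

\bibitem{kre} M. Kreck. Surgery and duality. \emph{Ann. of Math.} 149, 1999.

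\bibitem{mur} M. K. Murray. Bundle gerbes. \emph{J. London Math. Soc.} 54, 1996.

\bibitem{qui} D. Quillen. The mod 2 cohomology rings of extra-special 2-groups and the spinor groups.
\emph{Math. Ann.} 194, 1971.

\bibitem{rv} D. M. Roberts and R. F. Vozzo. Rigid models for 2-gerbes I: Chern-Simons geometry.
arXiv:2209.05521.

\bibitem{ser} J.-P. Serre. Cohomologie modulo 2 des complexes d'Eilenberg-MacLane.
\emph{Comment. Math. Helv.} 27, 1953.

\bibitem{ss} J. Simons and D. Sullivan. Structured vector bundles define differential $K$-theory. In
\emph{Quanta of Maths}, Clay Math. Proc. 11, 2010.

\bibitem{ste} D. Stevenson. Bundle 2-gerbes. \emph{Proc. London Math. Soc.} 88, 2004.

\bibitem{tho} R. Thom. Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables.
\emph{Comment. Math. Helv.} 28, 1954.

\bibitem{wal} C. T. C. Wall. Classification problems in differential topology IV: Thickenings.
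\emph{Topology} 5, 1966.

\end{thebibliography}

\end{document}
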